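\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{A short construction of the attractors for the\\
2D Cahn-Hilliard equation with inertial term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grasselli, Schimperna and Zelik showed that the Cahn-Hilliard equation with
inertial term is well posed and dissipative in a bounded planar domain, and
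that it has a smooth global attractor and a smooth exponential attractor.
We give a shorter proof under the same hypotheses. The higher order estimates
all come from one identity. A covering argument with smooth centres then
yields compactness, regularity, finite dimension and exponential attraction
at once, with no splitting of the solution. Their results on energy solutions
are also recovered.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 35B40, 35B41, 37L30, 82C26

\section{Introduction}

The Cahn-Hilliard equation \cite{CH} is the basic model for the separation of
a binary mixture into two phases. To describe the fast spinodal decomposition
seen in some glasses, Galenko and coworkers (see, e.g., \cite{GJ}) added a
second time derivative to it. With unit relaxation time, one is led to
\begin{align}
 &u_{tt}+u_t-\Delta(-\Delta u+f(u))=g &&\text{in }\Omega,\ t>0,\label{eq1}\\
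 &u=\Delta u=0 &&\text{on }\partial\Omega,\ t>0,\label{eq2}\\
 &u(0)=u_0,\quad u_t(0)=u_1 &&\text{in }\Omega.\label{eq3}
\end{align}
Here $\Omega\subset\RR^2$ is smooth and bounded, $f$ grows at most cubically,
and $g$ does not depend on time. Solutions do not become smoother in finite
time, and the energy does not control their $L^\infty$-norm.

The one-dimensional problem was studied, among others, in \cite{D,GGMP}. The
two-dimensional theory is due to Grasselli, Schimperna and Zelik \cite{GSZ}.
Their main result is that \eqref{eq1}-\eqref{eq3} generates a dissipative
semigroup in $H^3\times H^1$, which has a global attractor and an exponential
attractor, both bounded in $H^4\times H^2$ if $g\in L^2$. They also proved
well-posedness and existence of the global attractor in $H^1\times H^{-1}$.
Building on this, they showed in \cite{GSZ2} that the two global attractors
coincide. Subcubic nonlinearities were considered in \cite{KY}, and a related
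equation in $\RR^3$ was treated by Strichartz estimates in \cite{SZ}.

Once dissipativity is known, the proof in \cite{GSZ} has three stages.
Asymptotic compactness is derived from a higher order energy equality.
Regularity is obtained by splitting the solution into the solutions of two
auxiliary nonlinear problems, which are estimated in a chain of lemmas.
The exponential attractor is then built in a weaker metric by means of
$\ell$-trajectories and a squeezing property, and is carried back by
interpolation and transitivity of exponential attraction.

We replace these three stages by two short estimates and one elementary lemma.
The first estimate says that the flow is a contraction up to a lower order
term. The second says that smooth data stay smooth. We then follow an arbitrary
orbit by a smooth one, which at the $n$-th time step is corrected by
$2^{-n}\nu$, with $\nu$ taken from a fixed \emph{finite} set of smooth
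functions. The corrected orbits form a tree, and the closure of this tree
generates the exponential attractor. The global attractor lies inside it, and
so needs no separate study.

Several ingredients are borrowed. The dissipative estimate uses the ideas of
\cite{GSZ}, namely differentiation in time, the Br\'ezis-Gallouet inequality
and the decay of the energy; we only condense them into one Lyapunov function.
Our first estimate is a quasi-stability inequality in the sense of Chueshov and
Lasiecka \cite{CL}. The construction of exponential attractors by iterated
coverings goes back to \cite{EFNT,EMZ} and is surveyed in \cite{CS}. In its
usual form the centres lie in the images of an absorbing set, so their
smoothness has to be established beforehand. The closest precedent for our way
of getting smoothness is the work of Conti and Pata \cite{CP}, who iterate a
splitting over time steps; the corrections also resemble those of discrete data
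assimilation \cite{HOT}. We do not know of an earlier statement of
Lemma~\ref{tree}, which merges covering and regularization.

The plan is the following. Section~\ref{secwp} contains the hypotheses and
proves well-posedness and dissipativity. The two estimates are derived in
Section~\ref{secest}, and the main result, Theorem~\ref{main}, is proved in
Section~\ref{secexp}. These sections cover Theorems 2.2, 3.1--3.3, 4.1 and 5.1
of \cite{GSZ}. Section~\ref{secen}, which is not needed for the main result,
covers the remaining Theorems 6.1, 6.3 and 6.4. No result of \cite{GSZ} is used.

\section{Well-posedness and dissipativity of quasi-strong solutions}
\label{secwp}

Let $A=-\Delta$ with domain $H^2(\Omega)\cap H^1_0(\Omega)$. For $s\in\RR$ let
$H_s:=D(A^{s/2})$, with scalar product $(\cdot,\cdot)_s$ and norm $|\cdot|_s$.
We write $(\cdot,\cdot)$ for the $L^2$ product. The phase spaces are
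\[
 \calV_s:=H_{s+1}\times H_{s-1},\qquad
 \|(u,v)\|_s^2:=|u|_{s+1}^2+|v|_{s-1}^2 .
\]
Capital letters denote pairs: $U=(u,u_t)$, $W=(w,w_t)$, and so on. Throughout
the paper we make the assumptions of \cite{GSZ}: $g\in H_{-1}$ and, for some
$r_0,\lambda,M\ge0$,
\begin{align}
 &f\in C^{2,1}_{\rm loc}(\RR),\quad f(0)=0,\quad
   f(r)r\ge0\ \text{ for }|r|\ge r_0,\label{f1}\\
 &f'(r)\ge-\lambda,\quad |f''(r)|\le M(1+|r|)\ \text{ for all }r\in\RR.\label{f2}
\end{align}
Problem \eqref{eq1}-\eqref{eq3} reads
\begin{equation}\label{P}
 u_{tt}+u_t+A^2u+Af(u)=g,\qquad U(0)=U_0:=(u_0,u_1).
\end{equation}
As in \cite{GSZ}, a solution is called an \emph{energy solution} if
$U\in L^\infty(0,T;\calV_0)$, and \emph{quasi-strong} if
$U\in L^\infty(0,T;\calV_2)$. The equation then gives
$U_t\in L^\infty(0,T;\calV_{-2})$ and $U_t\in L^\infty(0,T;\calV_0)$,
respectively. So $U$ is weakly continuous and can be evaluated at every time.

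The symbols $c,\kappa$ denote positive constants, and $Q$ an increasing
function, depending only on $\Omega,f,g$. The dependence of the constants $C$
is specified in each proof. We use interpolation in the scale $H_s$, the
embeddings $H_1\subset L^q$ $(q<\infty)$, $H_2\subset L^\infty\cap W^{1,4}$,
$H_3\subset W^{1,\infty}\cap W^{2,4}$, and Ladyzhenskaya's inequality
$\|v\|_{L^4}^2\le c\|v\|_{L^2}\|v\|_{H^1}$. The latter implies
\begin{equation}\label{L3}
 \|v\|_{L^3}^3\le|v|_0\|v\|_{L^4}^2\le c|v|_0^2|v|_1\le c|v|_{-1}|v|_1^2 .
\end{equation}
We also need the Br\'ezis-Gallouet inequality \cite{BG}:
\begin{equation}\label{BG}
 \|u\|_{L^\infty}\le C(\rho)\log^{1/2}(2+|u|_2)
 \qquad\text{if }u\in H_2,\ |u|_1\le\rho .
\end{equation}

\begin{theorem}\label{wp}
For every $U_0\in\calV_2$ and $T>0$, problem \eqref{P} has exactly one
quasi-strong solution $U(t)=:S(t)U_0$. There is $R_0>0$, independent of $U_0$,
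such that
\begin{equation}\label{diss}
 \|U(t)\|_2\le Q(\|U_0\|_2)\ \text{ for }t\ge0,\qquad
 \|U(t)\|_2\le R_0\ \text{ for }t\ge Q(\|U_0\|_2).
\end{equation}
\end{theorem}

The estimates of this section and the next are made on the Galerkin system
\begin{equation}\label{gal}
 u_{tt}+u_t+A^2u+APf(u)=Pg,\qquad U(0)=PU_0,
\end{equation}
where $P$ is a spectral projector of $A$ of finite rank. No constant depends
on $P$.

Here is the identity on which the higher order estimates rest. Set
\[
 D:=\ddt+1,\qquad \hat z:=z_t+\frac z2,\qquad
 N_s(z):=|\hat z|_{s-1}^2+|z|_{s+1}^2,
\]
so that $N_s(z)$ is equivalent to $\|Z\|_s^2$. Suppose that $z=Pz$ solves
$z_{tt}+z_t+A^2z+APh=0$. Since $z_{tt}+z_t=\hat z_t+\hat z/2-z/4$, testing by
$2A^{s-1}\hat z$ gives
\begin{equation}\label{id}
 DN_s(z)=\tfrac12(z,\hat z)_{s-1}-2(h,A^s\hat z).
\end{equation}
For $s=0$ and $h=az+b$, the rule $2(az,\hat z)=D(az,z)-(a_tz,z)$ turns this into
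\begin{equation}\label{id0}
 D\big[N_0(z)+(az,z)\big]=\tfrac12(z,\hat z)_{-1}+(a_tz,z)-2(b,\hat z).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{wp}]
\emph{Step 1: the energy.} Let $F(r):=\int_0^rf$ and
\[
 \calE(U):=\tfrac12\|U\|_0^2+\io F(u)-(g,u)_{-1},\qquad
 J:=(u_t,u)_{-1}+\tfrac12|u|_{-1}^2 .
\]
By \eqref{f1}, $F(r)$ and $f(r)r$ are bounded below. In particular,
$\frac14\|U\|_0^2-c\le\calE\le Q(\|U\|_0)$. Testing \eqref{gal} by $A^{-1}u_t$
and by $A^{-1}u$, we get
\begin{align}
 \calE'&=-|u_t|_{-1}^2,\label{en}\\
 J'=D(u_t,u)_{-1}&=|u_t|_{-1}^2-|u|_1^2-(f(u),u)+(g,u)_{-1}.\label{J}
\end{align}
By \eqref{f2}, $f(r)r\ge F(r)-\lambda r^2/2$. Hence
$f(r)r\ge\theta(F(r)-\lambda r^2/2)-c$ for $0<\theta\le1$, and a small $\theta$
gives $J'\le2|u_t|_{-1}^2-\theta\calE+c$. Since $|J|\le c\|U\|_0^2$, for small
$\beta>0$ we find $(\calE+\beta J)'+\kappa(\calE+\beta J)\le c$. Therefore
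\begin{equation}\label{diss0}
 \|U(t)\|_0\le Q(\|U_0\|_0)e^{-\kappa t}+c_0,
\end{equation}
with $c_0$ independent of $U_0$. In particular, \eqref{gal} is globally solvable.

\emph{Step 2: a Lyapunov function in $\calV_2$.} Suppose that
$\|U(t)\|_0\le\rho$ for $t\ge0$. In this step the constants depend only on
$\rho$. Put $v:=u_t$ and $a:=f'(u)$. Since
$|f(u)|_1\le\|a\|_{L^4}\|\nabla u\|_{L^4}\le C|u|_2\le C|u|_3^{1/2}$, the
equation gives $|v_t+A^2u|_{-1}\le C(1+|u|_3^{1/2})$. Thus $1+\|V\|_0$ and
$1+\|U\|_2$ are equivalent. Moreover,
$-\lambda\rho|v|_1\le(av,v)\le C|v|_1^2$. So, for a large constant $L$,
\[
 \Phi:=N_0(v)+(av,v)+L\ge3\quad\text{is equivalent to}\quad1+\|U\|_2^2 .
\]
Differentiate \eqref{gal} in time and apply \eqref{id0} with $z=v$, $b=0$.
By \eqref{f2}, \eqref{L3} and \eqref{BG},
\[
 \Phi'+\Phi=L+\tfrac12(v,\hat v)_{-1}+\io f''(u)v^3
 \le C\Phi^{1/2}+C|v|_{-1}\Phi\log^{1/2}\Phi .
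\]
For $y:=\log\Phi$, Young's inequality yields
$y'\le-\frac12+Ce^{-y/2}+C_1|v|_{-1}^2\,y$. In view of \eqref{en}, the function
$\Lambda:=y\,e^{C_1\calE}$ satisfies
\[
 \Lambda'\le e^{C_1\calE}\big(Ce^{-y/2}-\tfrac12\big).
\]
As $|\calE|\le C$, there are $\Lambda_0,\delta>0$ such that $\Lambda'\le-\delta$
whenever $\Lambda\ge\Lambda_0$. Hence
\[
 \Lambda(t)\le\max\{\Lambda(0)-\delta t,\ \Lambda_0\}.
\]
Taking $\rho=Q(\|U_0\|_0)+c_0$, we get the first bound in \eqref{diss}. For the
second, restart from a time after which \eqref{diss0} allows $\rho=c_0+1$.

\emph{Step 3: uniqueness and existence.} If $u,\tilde u$ lie in a bounded set
of $H_3\subset W^{1,\infty}$ and $w:=u-\tilde u$, then
\begin{equation}\label{flip}
 |f(u)-f(\tilde u)|_1
 =\big\|f'(u)\nabla w+(f'(u)-f'(\tilde u))\nabla\tilde u\big\|_{L^2}\le C|w|_1 .
\end{equation}
Take two solutions of \eqref{gal}, or two quasi-strong solutions of \eqref{P},
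and test the difference of the equations by $A^{-1}w_t$. This is legitimate in
both cases, because $W_t\in L^\infty(0,T;\calV_0)$. We obtain
\begin{equation}\label{lip0}
 \|W(t)\|_0\le e^{Ct}\|W(0)\|_0,
\end{equation}
with $C$ depending on the $\calV_2$-bounds of the two solutions. This proves
uniqueness.

By Step 2, the Galerkin solutions are bounded in $\calV_2$ and their time
derivatives are bounded in $\calV_0$. By the Arzel\`a-Ascoli theorem, a
subsequence converges in $C([0,T];\calV_0)$ as $P\to I$, hence weakly in
$\calV_2$ at each time. The limit solves \eqref{P} thanks to \eqref{flip}, and
it inherits \eqref{diss}. By uniqueness, the whole sequence converges.
\end{proof}

\section{Quasi-stability and propagation of smoothness}\label{secest}

Set $G:=(A^{-2}g,0)\in\calV_2$, and note that $G\in\calV_3$ when
$g\in L^2(\Omega)$.

\begin{theorem}\label{est}
For every $r>0$ there is $C=C(r)$ such that, if
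$\|U_0\|_2,\|\tilde U_0\|_2\le r$ and $t\ge0$, then
\begin{equation}\label{qs}
 \|S(t)U_0-S(t)\tilde U_0\|_2
 \le Ce^{-t/4}\|U_0-\tilde U_0\|_2+Ce^{Ct}\|U_0-\tilde U_0\|_0 .
\end{equation}
If in addition $U_0-G\in\calV_3$, then
\begin{equation}\label{sm}
 \|S(t)U_0-G\|_3\le Ce^{-t/4}\|U_0-G\|_3+C .
\end{equation}
Every quasi-strong solution satisfies
$u\in C^2([0,T];H_{-1})\cap C^1([0,T];H_1)\cap C([0,T];H_3)$. Strong
(respectively, weak) convergence of the data in $\calV_2$ implies convergence
of the solutions in $C([0,T];\calV_2)$ (respectively, weakly star in
$L^\infty(0,T;\calV_2)$).
\end{theorem}

\begin{proof}
By weak lower semicontinuity, it suffices to prove \eqref{qs} and \eqref{sm}
for \eqref{gal}, with $PG$ in place of $G$. The constants $C$ depend only on
$r$. By \eqref{diss}, $u$ and $\tilde u$ are bounded in
$W^{1,\infty}\cap W^{2,4}$, and $u_t,\tilde u_t$ are bounded in $H_1$. Since
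$f''$ is locally Lipschitz, $a:=f'(u)$ satisfies
\begin{equation}\label{abd}
 \|a\|_{W^{1,\infty}}+\|a\|_{W^{2,4}}+\|a_t\|_{L^2}\le C .
\end{equation}

\emph{Proof of \eqref{qs}.} Let $w:=u-\tilde u$, $X:=\|W\|_2$ and $Y:=\|W\|_0$.
The function $z:=w_t$ satisfies \eqref{id0} with
$b:=(f'(u)-f'(\tilde u))\tilde u_t$. From
\[
 \nabla b=(f'(u)-f'(\tilde u))\nabla\tilde u_t
 +\tilde u_t\big[f''(u)\nabla w+(f''(u)-f''(\tilde u))\nabla\tilde u\big]
\]
we get $|b|_1\le C(\|w\|_{L^\infty}+\|\nabla w\|_{L^4})\le C|w|_2$. By the
equation and \eqref{flip}, $|z_t+A^2w|_{-1}\le CY$, so that
$\big|\|Z\|_0-X\big|\le CY$. Also, $|(az,z)|\le C|z|_0^2\le CXY$. Hence
$\Psi:=N_0(z)+(az,z)$ satisfies
\[
 \kappa X^2-CY^2\le\Psi\le CX^2 .
\]
Since $(a_tz,z)\le C\|z\|_{L^4}^2\le C|z|_0|z|_1$, identity \eqref{id0} gives
\[
 \Psi'+\Psi\le C\big(|z|_0+|w|_2\big)X\le CX^{3/2}Y^{1/2}\le\tfrac12\Psi+CY^2 .
\]
Thus $\Psi(t)\le e^{-t/2}\Psi(0)+C\sup_{[0,t]}Y^2$, and \eqref{qs} follows from
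\eqref{lip0}.

\emph{Proof of \eqref{sm}.} Let $v:=u_t$. As $f(0)=0$, we have $f(u)\in H_2$
and $|f(u)|_2\le C$. The equation gives $|v_t+A^2u-Pg|_0\le C$, so $\|V\|_1$
and $\|U-PG\|_3$ differ by at most $C$. Apply \eqref{id} with $s=1$, $z=v$ and
$h=av$. Since $v$ and $\hat v$ vanish on $\partial\Omega$,
\[
 2(av,A\hat v)=D(a\nabla v,\nabla v)-(a_t\nabla v,\nabla v)
 -2\big(\dive(v\nabla a),\hat v\big).
\]
By \eqref{abd}, $(a\nabla v,\nabla v)$ and $\|\dive(v\nabla a)\|_{L^2}$ are
bounded, while $(a_t\nabla v,\nabla v)\le C\|\nabla v\|_{L^4}^2\le C|v|_2$.
Therefore $\Theta:=N_1(v)+(a\nabla v,\nabla v)$ satisfies
\[
 \Theta'+\Theta\le C\|V\|_1\le\tfrac12\Theta+C,
\]
and Gronwall's lemma gives \eqref{sm}.

\emph{Continuity.} For data in a bounded subset of $G+\calV_3$, we have
\begin{equation}\label{hol}
 \|U(t)-U(s)\|_2\le\|U(t)-U(s)\|_0^{1/3}\|U(t)-U(s)\|_3^{2/3}\le C'|t-s|^{1/3},
\end{equation}
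with $C'$ depending only on that subset. Since $G+\calV_3$ is dense in
$\calV_2$, estimate \eqref{qs} shows that every quasi-strong solution is
continuous in $\calV_2$. The continuity of $u_{tt}$ is read from the equation.
Strong dependence on the data is contained in \eqref{qs}. Data converging
weakly in $\calV_2$ converge strongly in $\calV_0$, so weak dependence follows
from \eqref{lip0} and \eqref{diss}.
\end{proof}

\section{Exponential and global attractors}\label{secexp}

We can now state the main result. Below, $\dist$ is the Hausdorff semidistance
in $\calV_2$.

\begin{theorem}\label{main}
Assume \eqref{f1}-\eqref{f2} and $g\in H_{-1}$. Then $S(t)$ has an exponential
attractor: there is a compact, positively invariant set $\calM\subset\calV_2$,
of finite fractal dimension in $\calV_2$, such that for some $\kappa>0$ and
every bounded $B\subset\calV_2$,
\begin{equation}\label{attr}
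 \dist(S(t)B,\calM)\le C_Be^{-\kappa t}\qquad\text{for all }t\ge0 .
\end{equation}
Moreover, $S(t)$ is asymptotically compact and has a global attractor
$\calA_2\subset\calM$. The set $\calM-G$ is bounded in $\calV_3$. In
particular, $\calM$ and $\calA_2$ are bounded in $\calV_3$ if $g\in L^2(\Omega)$.
\end{theorem}

The exponential attractor of \cite{GSZ} was obtained for $g\in L^2(\Omega)$, so
the statement is slightly stronger. The proof relies on the next lemma, where
$B_r$ is the closed ball of $\calV_2$ with centre $0$ and radius $r$.

\begin{lemma}\label{tree}
Let $R,K>0$, and let $\Sigma:B_{3R}\to B_R$ satisfy
\begin{align}
 \|\Sigma x-\Sigma y\|_2&\le\tfrac1{16}\|x-y\|_2+K\|x-y\|_0
  &&\text{for }x,y\in B_{3R},\label{h1}\\
 \|\Sigma x\|_3&\le\tfrac12\|x\|_3+K
  &&\text{for }x\in B_{3R}\cap\calV_3.\label{h2}
\end{align}
Then there is a set $E\subset B_R$, bounded in $\calV_3$ and of finite fractal
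dimension in $\calV_2$, such that $\Sigma E\subset E$ and
$\dist(\Sigma^nB_R,E)\le2^{-n}R$ for all $n\ge0$.
\end{lemma}

\begin{proof}
The ball $B_{2R}$ is precompact in $\calV_0$, and $B_{2R}\cap\calV_3$ is dense
in it. So there is a finite set $\calN\subset B_{2R}\cap\calV_3$, containing
$0$, such that each point of $B_{2R}$ is within $\calV_0$-distance $R/(4K)$ of
$\calN$. Define
\[
 E_0:=\{0\},\qquad E_{n+1}:=\Sigma\big(E_n+2^{-n}\calN\big),\qquad
 E:=\bigcup_{n\ge0}E_n .
\]
By induction, $E_n\subset B_R$ and $\#E_n\le N^n$, where $N:=\#\calN$. Since
$0\in\calN$, we have $\Sigma E\subset E$. By \eqref{h2} and induction, $E$ lies
in the ball of $\calV_3$ of radius $2K+\max_{\nu\in\calN}\|\nu\|_3$.

The key point is that the sets $E_n$ follow every slightly perturbed orbit:
\begin{equation}\label{shadow}
 \begin{gathered}
 \text{if }x_0\in B_R\text{ and }x_{n+1}=\Sigma(x_n+e_n)
 \text{ with }\|e_n\|_2\le2^{-n}R,\\
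 \text{then }\dist(x_n,E_n)\le2^{-n}R .
 \end{gathered}
\end{equation}
This is clear for $n=0$. Suppose that $y\in E_n$ and
$\|x_n-y\|_2\le2^{-n}R$. Then $\xi:=2^n(x_n+e_n-y)$ belongs to $B_{2R}$. Choose
$\nu\in\calN$ with $\|\xi-\nu\|_0\le R/(4K)$. As $\|\xi-\nu\|_2\le4R$,
\eqref{h1} gives
\[
 \big\|x_{n+1}-\Sigma(y+2^{-n}\nu)\big\|_2
 \le2^{-n}\Big(\frac{4R}{16}+\frac R4\Big)=2^{-n-1}R,
\]
which proves \eqref{shadow}.

Taking $e_n=0$ in \eqref{shadow}, we obtain the attraction property. To bound
the dimension, let $n>m$. By construction, each point of $E_n$ is reached from
a point of $E_{n-m}\subset B_R$ in $m$ steps $x_{k+1}=\Sigma(x_k+e_k)$,
$0\le k<m$, with
\[
 \|e_k\|_2\le2^{-(n-m+k)}\,2R\le2^{-k}R .
\]
By \eqref{shadow} again, this point is within $2^{-m}R$ of $E_m$. So $E$ is
covered by the balls of radius $2^{-m}R$ centred at the points of
$E_0\cup\dots\cup E_m$. There are at most $(m+1)N^m$ of them, whence the
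fractal dimension of $E$ is at most $\log_2N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $R:=R_0+\|G\|_2$. By \eqref{diss}, $G+B_R$ is an absorbing set. Let $C$ be
the constant of Theorem~\ref{est} for $r=3R+\|G\|_2$. Choose $T$ so large that
\[
 S(T)(G+B_{3R})\subset G+B_R\qquad\text{and}\qquad Ce^{-T/4}\le\tfrac1{16}.
\]
By \eqref{qs} and \eqref{sm}, Lemma~\ref{tree} applies to
$\Sigma x:=S(T)(G+x)-G$, with $K=Ce^{CT}$. Let $\calK$ be the closure of $G+E$
in $\calV_2$. Then $\calK$ is compact and of finite fractal dimension,
$S(T)\calK\subset\calK$, and $\calK-G$ is bounded in $\calV_3$. Set
\[
 \calM:=\bigcup_{0\le\tau\le T}S(\tau)\calK .
\]
This set is positively invariant, and $\calM-G$ is bounded in $\calV_3$ by
\eqref{sm}. By \eqref{qs} and \eqref{hol}, the map $(\tau,x)\mapsto S(\tau)x$
is H\"older continuous from $[0,T]\times\calK$ to $\calV_2$. So $\calM$ is
compact and has finite fractal dimension.

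Let $B$ be bounded, and choose $t_B$ with $S(t_B)B\subset G+B_R$. For
$t\ge t_B$ write $t=t_B+nT+\tau$, with $0\le\tau<T$. The maps $S(\tau)$ are
uniformly Lipschitz on $G+B_R$, so the lemma gives
$\dist(S(t)B,\calM)\le c\,2^{-n}$. Together with \eqref{diss}, this proves
\eqref{attr} with $\kappa=T^{-1}\log2$.

Since a compact set attracts all bounded sets, $S(t)$ is asymptotically
compact. A semigroup of continuous maps on a metric space which has a bounded
absorbing set and is asymptotically compact possesses a global attractor
(see, e.g., \cite[Thm.~2.3]{CS}). Being bounded and invariant, this attractor
is contained in $\calM$ by \eqref{attr}.
\end{proof}

\section{Energy solutions}\label{secen}

It remains to treat data in $\calV_0$.

\begin{theorem}\label{energy}
For every $U_0\in\calV_0$ and $T>0$, problem \eqref{P} has exactly one energy
solution. It satisfies \eqref{diss0},
$u\in C^2([0,T];H_{-3})\cap C^1([0,T];H_{-1})\cap C([0,T];H_1)$, and
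\begin{equation}\label{eneq}
 \calE(U(t))-\calE(U(s))=-\int_s^t|u_t|_{-1}^2\qquad\text{for all }s,t\in[0,T].
\end{equation}
Strong (respectively, weak) convergence of the data in $\calV_0$ implies
convergence of the solutions in $C([0,T];\calV_0)$ (respectively, weakly star
in $L^\infty(0,T;\calV_0)$). The resulting semigroup on $\calV_0$ is
asymptotically compact and has a global attractor.
\end{theorem}

Uniqueness and the energy equality will both come from inequality \eqref{yud}
below. For the former we use Yudovich's argument \cite{Y}, much as in \cite{O}.
For the latter we estimate the energy flux across a frequency cutoff, in the
spirit of \cite{CET}. This replaces the comparison with Galerkin solutions and
the time reversal of \cite{GSZ}. The last two steps follow Ball's energy method
\cite{Ba}, as in \cite{GSZ}.

\begin{proof}
The constants $C$ depend only on the $\calV_0$-bounds of the functions
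involved. Recall Trudinger's bound $\|u\|_{L^q}\le c\sqrt q\,|u|_1$ for $q\ge2$
(see \cite{O}). Let $w:=u-\tilde u$. By \eqref{f2} and the inequalities of
H\"older and Young, for every integer $k\ge2$,
\begin{equation}\label{yud}
 \begin{split}
 |f(u)-f(\tilde u)|_0
 &\le c\,\|1+u^2+\tilde u^2\|_{L^{4k}}\|w\|_{L^4}^{1/k}|w|_0^{1-1/k}\\
 &\le Ck|w|_0^{1-1/k}\le4Ck\big(|w|_0+4^{-k}\big).
 \end{split}
\end{equation}

\emph{Uniqueness.} Take two energy solutions with the same data, and test the
difference of the equations by $A^{-2}w_t\in H_3$. For $Y:=\|W\|_{-1}^2$ we get
\[
 Y'\le2|f(u)-f(\tilde u)|_0|w_t|_{-2}\le Ck(Y+16^{-k}),
\]
so that $Y(t)\le16^{-k}e^{Ckt}$. Letting $k\to\infty$, we find $Y=0$ on
$[0,1/C]$. Iteration gives $Y=0$ on $[0,T]$.

\emph{Existence and weak dependence.} By \eqref{diss0}, the Galerkin solutions
are bounded in $\calV_0$, with time derivatives bounded in $\calV_{-2}$. A
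subsequence therefore converges in $C([0,T];\calV_{-1})$. The limit solves
\eqref{P} by \eqref{yud}, and it satisfies \eqref{diss0}. The same argument,
together with uniqueness, shows that if $U_n(0)\rightharpoonup U(0)$ in
$\calV_0$, then $U_n\to U$ in $C([0,T];\calV_{-1})$. Hence $U_n\to U$ weakly
star in $L^\infty(0,T;\calV_0)$, and $U_n(t_n)\rightharpoonup U(t)$ in
$\calV_0$ whenever $t_n\to t$.

\emph{Energy equality.} Let $P_k$ be the spectral projector of $A$ for the
interval $[0,4^k]$. Testing \eqref{P} by $A^{-1}P_ku_t$ gives
\begin{equation}\label{flux}
 \ddt\calE(P_kU)+|P_ku_t|_{-1}^2=r_k:=\big(f(P_ku)-f(u),P_ku_t\big).
\end{equation}
Expanding in eigenfunctions and summing geometric series, we have
\[
 \sum_{k\ge2}4^k|u-P_ku|_0^2\le\tfrac43|u|_1^2,\qquad
 \sum_{k\ge2}4^{-k}|P_ku_t|_0^2\le\tfrac43|u_t|_{-1}^2 .
\]
So, by \eqref{yud} and the Cauchy-Schwarz inequality,
\[
 \sum_{k\ge2}\frac{|r_k|}k
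 \le C\sum_{k\ge2}\big(|u-P_ku|_0+4^{-k}\big)|P_ku_t|_0\le C .
\]
Since $\sum1/k$ diverges, $\int_0^T|r_k|\to0$ along a subsequence. Integrating
\eqref{flux} and passing to the limit along it, we obtain \eqref{eneq}.

\emph{Strong continuity.} The functional $\calE(U)-\frac12\|U\|_0^2$ is
sequentially weakly continuous on $\calV_0$. Let $U_n(0)\to U(0)$ strongly and
$t_n\to t$. By \eqref{eneq} and weak lower semicontinuity,
\[
 \limsup_{n\to\infty}\calE(U_n(t_n))
 \le\calE(U(0))-\int_0^t|u_t|_{-1}^2=\calE(U(t)).
\]
Hence $U_n(t_n)\to U(t)$ strongly. The choice $U_n=U$ gives
$U\in C([0,T];\calV_0)$, and then $u_{tt}\in C([0,T];H_{-3})$ by the equation.
The general case gives $U_n\to U$ in $C([0,T];\calV_0)$.

\emph{Asymptotic compactness.} Identity \eqref{J} holds for energy solutions,
because $A^{-1}u\in H_3$. Together with \eqref{eneq}, it shows that
$\calY(U):=2\calE(U)+(u_t,u)_{-1}$ satisfies
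\begin{equation}\label{ball}
 D\calY=\io\big(2F(u)-f(u)u\big)-(g,u)_{-1}.
\end{equation}
Both the right hand side and $\calY(U)-\|U\|_0^2$ are sequentially weakly
continuous on $\calV_0$. Let $U_n$ be solutions with bounded data, and let
$t_n\to\infty$. Passing to a subsequence, we may assume that
$U_n(t_n)\rightharpoonup\chi$ and $\calY(U_n(t_n))\to\ell$. Fix $\tau>0$. Along
a further subsequence, $U_n(t_n-\tau+\cdot)$ converges weakly at each time to a
solution $U$ with $U(\tau)=\chi$. Integrate \eqref{ball} over $[0,\tau]$ for
these shifted solutions and for $U$, and subtract. Dominated convergence gives
$|\ell-\calY(\chi)|\le Ce^{-\tau}$, with $C$ independent of $\tau$. Thus
$\ell=\calY(\chi)$, so $\|U_n(t_n)\|_0\to\|\chi\|_0$ and the convergence is
strong. The global attractor now exists by \eqref{diss0} and the criterion
recalled at the end of Section~\ref{secexp}.
\end{proof}

\begin{thebibliography}{99}

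\bibitem{Ba} J.M.~Ball, \emph{Global attractors for damped semilinear wave
equations}, Discrete Contin. Dyn. Syst. {\bf 10} (2004), 31--52.

\bibitem{BG} H.~Br\'ezis and T.~Gallouet, \emph{Nonlinear Schr\"odinger
evolution equations}, Nonlinear Anal. {\bf 4} (1980), 677--681.

\bibitem{CH} J.W.~Cahn and J.E.~Hilliard, \emph{Free energy of a nonuniform
system. I. Interfacial free energy}, J. Chem. Phys. {\bf 28} (1958), 258--267.

\bibitem{CL} I.~Chueshov and I.~Lasiecka, \emph{Long-time behavior of second
order evolution equations with nonlinear damping}, Mem. Amer. Math. Soc.
{\bf 195} (2008), no.~912.

\bibitem{CET} P.~Constantin, W.~E and E.S.~Titi, \emph{Onsager's conjecture on
the energy conservation for solutions of Euler's equation}, Comm. Math. Phys.
{\bf 165} (1994), 207--209.

\bibitem{CP} M.~Conti and V.~Pata, \emph{On the regularity of global
attractors}, Discrete Contin. Dyn. Syst. {\bf 25} (2009), 1209--1217;
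arXiv:0901.3607.

\bibitem{CS} R.~Czaja and S.~Sonner, \emph{A panoramic view of exponential
attractors}, arXiv:2506.10388.

\bibitem{D} A.~Debussche, \emph{A singular perturbation of the Cahn-Hilliard
equation}, Asymptotic Anal. {\bf 4} (1991), 161--185.

\bibitem{EFNT} A.~Eden, C.~Foias, B.~Nicolaenko and R.~Temam, \emph{Exponential
Attractors for Dissipative Evolution Equations}, Masson, Paris, 1994.

\bibitem{EMZ} M.~Efendiev, A.~Miranville and S.~Zelik, \emph{Exponential
attractors for a nonlinear reaction-diffusion system in $\RR^3$}, C.~R. Acad.
Sci. Paris S\'er.~I Math. {\bf 330} (2000), 713--718.

\bibitem{GJ} P.~Galenko and D.~Jou, \emph{Diffuse-interface model for rapid
phase transformations in nonequilibrium systems}, Phys. Rev. E {\bf 71} (2005),
046125.

\bibitem{GGMP} S.~Gatti, M.~Grasselli, A.~Miranville and V.~Pata, \emph{On the
hyperbolic relaxation of the one-dimensional Cahn-Hilliard equation}, J. Math.
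Anal. Appl. {\bf 312} (2005), 230--247.

\bibitem{GSZ} M.~Grasselli, G.~Schimperna and S.~Zelik, \emph{On the 2D
Cahn-Hilliard equation with inertial term}, Comm. Partial Differential
Equations {\bf 34} (2009), 137--170; arXiv:0804.0988 (theorem numbers refer to
the arXiv version).

\bibitem{GSZ2} M.~Grasselli, G.~Schimperna and S.~Zelik, \emph{Trajectory and
smooth attractors for Cahn-Hilliard equations with inertial term}, Nonlinearity
{\bf 23} (2010), 707--737.

\bibitem{HOT} K.~Hayden, E.~Olson and E.S.~Titi, \emph{Discrete data
assimilation in the Lorenz and 2D Navier-Stokes equations}, Phys. D {\bf 240}
(2011), 1416--1425.

\bibitem{KY} A.~Khanmamedov and S.~Yayla, \emph{Global attractors for the 2D
hyperbolic Cahn-Hilliard equations}, Z. Angew. Math. Phys. {\bf 69} (2018).

\bibitem{O} T.~Ogawa, \emph{A proof of Trudinger's inequality and its
application to nonlinear Schr\"odinger equations}, Nonlinear Anal. {\bf 14}
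(1990), 765--769.

\bibitem{SZ} A.~Savostianov and S.~Zelik, \emph{Global well-posedness and
attractors for the hyperbolic Cahn-Hilliard-Oono equation in the whole space},
Math. Models Methods Appl. Sci. {\bf 26} (2016), 1357--1384.

\bibitem{Y} V.I.~Yudovich, \emph{Non-stationary flow of an ideal incompressible
liquid}, Zh. Vychisl. Mat. Mat. Fiz. {\bf 3} (1963), 1032--1066.

\end{thebibliography}

\end{document}
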